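\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\git}{/\!/}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liet}{\mathfrak t}
\newcommand{\liev}{\mathfrak v}
\newcommand{\cald}{\mathcal D}
\newcommand{\calf}{\mathcal F}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\e}{\epsilon}
\newcommand{\tM}{\tilde M}
\newcommand{\tQ}{\tilde Q}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the residue formula for pairings\\ on singular GIT quotients}
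\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let a connected complex reductive group $G$ act linearly on a nonsingular
connected complex projective variety $M$, and let $M\git G$ be the quotient
given by geometric invariant theory \cite{GIT}. We suppose throughout that $M$
has stable points. We write $d$ for the complex dimension of $M\git G$ and $K$
for a maximal compact subgroup of $G$. (Coefficients are always complex, and
intersection cohomology has the middle perversity.) If the semistable set
$M^{ss}$ equals the stable set $M^s$, then $M\git G$ is an orbifold whose
cohomology is a quotient of $H^*_K(M)$ \cite{Ki1}. The residue formula of
Jeffrey and Kirwan \cite{JK1}, which grew out of Witten's nonabelian
localization \cite{Wi}, then computes its intersection pairings from the fixed
points of a maximal torus $T$ of $K$.

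In general $M\git G$ has worse singularities. Kirwan \cite{Ki2,Ki3} constructed
a partial desingularization $\tM\git G$, which is an orbifold, together with maps
\[
H^*_K(M)\xrightarrow{\ \kappa_{\tM}\ }H^*(\tM\git G)\longrightarrow IH^*(M\git G)
\]
whose composition is called $\kappa_M$. Kiem \cite{Kiem} singled out a subspace
$V_M$ of $H^*_K(M^{ss})$ by bounding degrees along the fixed point sets of
stabilizers. The main theorem of Jeffrey, Kiem, Kirwan and Woolf
(\cite{JKKW}, Section 7) concerns weakly balanced actions, that is, actions for
which the weights of the stabilizers on normal spaces obey certain inequalities.
It says that if $\alpha,\beta\in H^*_K(M)$ have degrees adding up to $2d$ and
restrict to elements of $V_M$, then
\begin{equation}\label{main}
\begin{split}
\langle\kappa_M(\alpha),\kappa_M(\beta)\rangle_{IH^*(M\git G)}
&=\kappa_{\tM}(\alpha\beta)[\tM\git G]\\
&=\frac{n_0(-1)^{s+n_+}}{|W|\vol(T)}\,
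\res\Bigl(\cald(X)^2\sum_{F\in\calf}\int_F
\frac{i_F^*(\alpha\beta e^{\bar\omega-\e})(X)}{e_F(X)}\,[dX]\Bigr)
\end{split}
\end{equation}
for every sufficiently small regular value $\e$ of the moment map of $T$. The
notation is explained in Section 2. In this paper we give a short proof of
(\ref{main}), which also shows that the action need not be weakly balanced
(see Theorem \ref{thm}).

The proof in \cite{JKKW} rests on the main results of \cite{Kiem}. There the
inequalities on the weights are used to pull back intersection cycles, which
gives a right inverse $\iota:IH^*(M\git G)\to H^*_K(M^{ss})$ to Kirwan's map.
The long step is to show that the image of $\iota$ is $V_M$. This is done by an
induction over the blow-ups involving stalk calculations, the decomposition
theorem and a spectral sequence. Kiem and Woolf \cite{KW} gave a second
sheaf-theoretic proof. More recently Bu and Kiem (\cite{BK}, Section 2.4)
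observed that any extension of integration over the stable locus computes the
pairing of classes in the image of $\iota$; to apply this to $V_M$ one still
needs the long step. For moduli spaces of bundles on a curve, Felisetti and
Trapeznikova \cite{FT} avoid the blow-ups by using parabolic bundles and the
Hecke correspondence.

We shall not construct $\iota$ at all. Instead we work with the two classes
together and count degrees. Suppose that the centre of one of the blow-ups has
quotient $S$, of complex codimension $n$. By the definition of $V_M$, along this
centre $\alpha$ and $\beta$ are combinations of classes of degree less than $n$
with coefficients in $H^*(S)$. A coefficient of $\alpha$ times a coefficient of
$\beta$ then has degree greater than $2d-2n$, the real dimension of $S$, and so
is zero. This one observation gives both equalities in (\ref{main}). It makes
the exterior product of $\alpha$ and $\beta$ a multiple of the class of a point
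on the fibre product of $\tM\git G$ with itself over $M\git G$, and the first
equality follows. It also makes $\alpha\beta$ a multiple of the class of a
generic orbit in $M^{ss}$, so that the second equality becomes a calculation on
one orbit. We neither use nor reprove Kiem's theorem that
$V_M\to IH^*(M\git G)$ is bijective for weakly balanced actions. Its only
remaining role is to show that for such actions every pairing is of the form
(\ref{main}).

Several of the ideas are borrowed. That $\alpha\beta$ is a multiple of the class
of an orbit was proved for weakly balanced actions in \cite{Kiem}, and the plan
of combining this with Martin's argument \cite{Ma} is that of \cite{JKKW}. The
persistence of the degree bounds under blowing up is used in \cite{Kiem,KW}.
Describing morphisms of direct images by means of a fibre product is standard in
Springer theory (\cite{CG}, Section 8.6).

Sections 2 and 3 fix notation and state what we need about the moment map, the
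partial desingularization and $V_M$. Section 4 contains the count of degrees.
The first equality in (\ref{main}) is proved in Section 5 and the second in
Section 6.

\section{The moment map and the residue formula for a torus}

Let $L$ be the line bundle on which the action is linearized. We may assume that
it embeds $M$ in a projective space on which $K$ acts unitarily. Let $\omega$ be
the Fubini--Study form and $\mu:M\to\liek^*$ the moment map, and put
$\bar\omega=\omega+\mu$. An invariant inner product identifies $\liek^*$ with
$\liek$. We do not distinguish between $G$- and $K$-equivariant cohomology. When
a reductive group acts with finite stabilizers and has a good quotient, we
identify the equivariant cohomology with the cohomology of the quotient.

\begin{proposition}[\cite{Ki1}, Chapters 3--8]\label{strat}
The variety $M$ is a finite disjoint union of connected nonsingular
$G$-invariant strata, which can be ordered so that every initial union is open
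and the first stratum is $M^{ss}$. They have the following properties.
\begin{enumerate}
\item[(i)] The function $\delta(x)=\inf_{g\in G}|\mu(gx)|$ is constant on each
stratum, and its zero set is $M^{ss}$.
\item[(ii)] Restriction from a stratum to the set of its points which are
critical for $|\mu|^2$ is an isomorphism on $H^*_K$. A point $x$ is critical if
and only if $\mu(x)$ lies in the Lie algebra of its stabilizer.
\item[(iii)] The equivariant Euler class of the normal bundle to a stratum is
not a zero divisor.
\end{enumerate}
\end{proposition}

Put $s=\dim K$ and $l=\dim T$, so that there are $n_+=(s-l)/2$ positive roots,
and let $\cald\in H^*_T$ be their product. Let $W$ be the Weyl group and $n_0$
the order of the stabilizer in $K$ of a generic point of $\mu^{-1}(0)$. Let
$\calf$ be the set of components of $M^T$. For $F\in\calf$ we write $i_F$ for
the inclusion and $e_F$ for the equivariant Euler class of the normal bundle.

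The $\liet$-component $\mu_T$ of $\mu$ is a moment map for $T$. If $\e$ is a
regular value of $\mu_T$, then $P_\e=\mu_T^{-1}(\e)/T$ is a compact K\"ahler
orbifold. Integrals over quotients by $T$ will be orbifold integrals: we
evaluate on the fundamental class and divide by the order of the generic
stabilizer. We need the residue formula only for a torus at a regular value. The
residue $\res$, the measure $[dX]$ on $\liet$ and the weights are normalized as
in \cite{JK2,JKKW}.

\begin{theorem}[\cite{JK1}, Theorem 8.1; \cite{JK2}, Theorem 3.1]\label{torus}
If $\e$ is a regular value of $\mu_T$ and the degree of $\zeta\in H^*_T(M)$ is
the real dimension of $P_\e$, then
\[
\int_{P_\e}\zeta=\frac{(-1)^l}{\vol(T)}\,\res\Bigl(\sum_{F\in\calf}\int_F
\frac{i_F^*(\zeta e^{\bar\omega-\e})(X)}{e_F(X)}\,[dX]\Bigr).
\]
\end{theorem}

From now on we write $Q=M\git G$ and $Q^s=M^s/G$, and $\phi:M^{ss}\to Q$ is the
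quotient map. As $Q^s$ is irreducible, $H^{2d}_c(Q^s)$ is spanned by the class
of a nonsingular point. The image of this class in $H^{2d}(Q)$ is denoted by
$\tau$.

\section{The partial desingularization and the subspace $V_M$}

Kirwan's construction produces nonsingular projective varieties
$M=M_0,M_1,\dots,M_r=\tM$ with linear $G$-actions and quotient maps
$\phi_i:M_i^{ss}\to Q_i$, such that $\tM^{ss}=\tM^s$. For a subgroup $R$ of $G$
let $Z_R^{ss}(M_i)$ be its fixed point set in $M_i^{ss}$. We write $N$ for the
normalizer of $R$ and $N_0$ for the identity component of $N$. At step $i<r$ one
chooses a nontrivial connected reductive subgroup $R=R_i$ of largest dimension
for which $Z_R^{ss}(M_i)$ is nonempty. The following facts are from \cite{Ki2},
Sections 3--8.
\begin{enumerate}
\item[(a)] The centre $C_i=GZ_R^{ss}(M_i)\cong G\times_N Z_R^{ss}(M_i)$ is
nonsingular and closed in $M_i^{ss}$. Its orbits are closed, and the identity
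components of its stabilizers are conjugate to $R$.
\item[(b)] After preliminary blow-ups of $M_i$ which do not alter $M_i^{ss}$,
the closure of $C_i$ is nonsingular, and $q:M_{i+1}\to M_i$ is the blow-up along
it. The linearization is $q^*L_i^{\otimes k}\otimes\mathcal O(-E)$, where $L_i$
is that of $M_i$, $E$ is the exceptional divisor and $k\gg0$. The set
$M_{i+1}^{ss}$ does not depend on $k$.
\item[(c)] The map $q$ sends $M_{i+1}^{ss}$ into $M_i^{ss}$, and sends
$M_{i+1}^{ss}\setminus E$ isomorphically onto
$M_i^{ss}\setminus\phi_i^{-1}\phi_i(C_i)$. In particular $Q_{i+1}\to Q_i$ is an
isomorphism over the complement of $\phi_i(C_i)$.
\item[(d)] For $j>i$ the set $Z^{ss}_{R_j}(M_{i+1})$ is the semistable part of
the proper transform of $Z^{ss}_{R_j}(M_i)$.
\end{enumerate}
Thus $\tQ=\tM\git G$ is a projective orbifold, and $\pi:\tQ\to Q$ is an
isomorphism over $Q^s$. The class $\kappa_{\tM}(\alpha)$, which we abbreviate to
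$\ta$, is the pullback of $\alpha$ to $H^*_K(\tM^{ss})=H^*(\tQ)$.

Let $\IC$ be the intersection complex of $Q$, normalized so that on $Q^s$ it is
the constant sheaf in degree $0$. The projection $H^*(\tQ)\to IH^*(Q)$ comes
from the decomposition theorem \cite{BBD}, and is induced by a morphism
\begin{equation}\label{rho}
\rho:R\pi_*\CC\longrightarrow\IC
\end{equation}
which is the identity over $Q^s$ (see \cite{Ki3,Wo}). So
$\kappa_M(\alpha)=\rho(\ta)$. Our argument applies to every such morphism, and
the particular choice made in \cite{JKKW} plays no part.

Now let $x\in M^{ss}$ have an orbit which is closed in $M^{ss}$ and a stabilizer
whose identity component $R$ is nontrivial. Let $Z$ be the connected component
of $Z_R^{ss}(M)$ through $x$, and put
$n=\operatorname{codim}GZ-\dim R$. (Dimensions of varieties and algebraic groups
are complex.) Since $\dim GZ=\dim Z+\dim G/N$ and $d=\dim M-\dim G$, we have
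\begin{equation}\label{dim}
\dim Z-\dim N_0/R=d-n.
\end{equation}
The group $R$ acts trivially on $Z$, and $N_0$ is isogenous to
$(N_0/R)\times R$. Hence $H^*_{N_0}(Z)\cong H^*_{N_0/R}(Z)\otimes H^*_R$.

\begin{definition}[\cite{Kiem}; \cite{JKKW}, Section 5]\label{V}
The subspace $V_M$ consists of those classes in $H^*_K(M^{ss})$ whose
restriction to $H^*_{N_0}(Z)$ lies in
$\bigoplus_{j<n}H^*_{N_0/R}(Z)\otimes H^j_R$ for every such pair $(R,Z)$.
\end{definition}

We have stated the condition one component at a time because $n$ may vary. The
invariance under $N/N_0$ which is included in the original definition is
automatic.

\section{A count of degrees}

For the rest of the paper $\alpha,\beta\in H^*_K(M)$ are classes whose degrees
add up to $2d$ and whose restrictions to $M^{ss}$ lie in $V_M$. We put
\[
c=\kappa_{\tM}(\alpha\beta)[\tM\git G]=\ta\tb[\tQ].
\]

Fix a step $i$ of the construction, with group $R=R_i$, and a connected
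component $Z'$ of $Z_R^{ss}(M_i)$. Let $f:\tM^{ss}\to M_i^{ss}$ be the blow-down
map, and put
\[
S=Z'/N_0,\qquad Y=f^{-1}(Z')/N_0 .
\]
By (a) these geometric quotients are finite over the closed subvarieties $C_i/G$
of $Q_i$ and $f^{-1}(C_i)/G$ of $\tQ$ respectively, so they are projective.
There are natural maps $Y\to S$ and $Y\to\tQ$, and hence a map
$Y\times_SY\to\tQ\times\tQ$.

\begin{lemma}\label{count}
{\rm(i)} The pullback of $\alpha\beta$ to $H^*_K(C_i)$ is zero.

{\rm(ii)} The pullback of $\ta\times\tb\in H^{2d}(\tQ\times\tQ)$ to
$Y\times_SY$ is zero.
\end{lemma}

\begin{proof}
By (d), $Z'$ maps birationally and $N_0$-equivariantly to a component $Z$ of
$Z_R^{ss}(M)$, and its general point avoids the exceptional divisors. By (a) and
(c), the image of such a point has closed orbit in $M^{ss}$, and its stabilizer
has identity component $R$. So Definition \ref{V} applies to $(R,Z)$.

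The group $N_0/R$ acts on $Z'$ with finite stabilizers. Therefore
$H^*_{N_0/R}(Z')=H^*(S)$, and $\dim S=d-n$ by (\ref{dim}). Pulling back from $Z$
to $Z'$, we can thus write
\begin{equation}\label{expand}
\alpha|_{Z'}=\sum_j a_ju_j,\qquad \beta|_{Z'}=\sum_m b_mv_m
\end{equation}
with homogeneous classes $a_j,b_m\in H^*(S)$ and $u_j,v_m\in H^*_{N_0}(Z')$,
where $u_j$ and $v_m$ have degree less than $n$. Then
\[
\deg(a_jb_m)=2d-\deg u_j-\deg v_m>2(d-n)=2\dim S,
\]
and so $a_jb_m=0$ for all $j$ and $m$.

In particular $\alpha\beta|_{Z'}=0$. This proves (i), since
$H^*_K(C_i)=H^*_N(Z_R^{ss}(M_i))$ injects into the sum of the groups
$H^*_{N_0}(Z')$ over all components $Z'$.

For (ii), pull (\ref{expand}) back to $H^*_{N_0}(f^{-1}(Z'))=H^*(Y)$. The two
projections $p_1,p_2:Y\times_SY\to Y$ induce the same map to $S$. So
$\ta\times\tb$ pulls back to
$\sum_{j,m}\pm(a_jb_m)\,p_1^*u_j\,p_2^*v_m=0$.
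\end{proof}

\section{Intersection pairings via the fibre product}

We shall use a standard fact from mixed Hodge theory.

\begin{lemma}[Deligne]\label{deligne}
Let $\Sigma'\to\Sigma\to A$ be morphisms of projective varieties, possibly
reducible, where the first is surjective and $A$ is an orbifold. A class in
$H^k(A)$ which vanishes on $\Sigma'$ vanishes on $\Sigma$.
\end{lemma}

Indeed we may take $\Sigma'$ to be nonsingular. The kernel of
$H^k(\Sigma)\to H^k(\Sigma')$ is then the part of weight less than $k$
(\cite{De}, 8.2.5). It meets the image of $H^k(A)$ only in zero, because
$H^k(A)$ is pure of weight $k$ (\cite{De}, 8.2.4).

\begin{proposition}\label{first}
We have $\langle\kappa_M(\alpha),\kappa_M(\beta)\rangle_{IH^*(Q)}=c$.
\end{proposition}

\begin{proof}
Let $\Gamma=\tQ\times_Q\tQ$, with projection $p:\Gamma\to Q$, and let
$\Sigma=p^{-1}(Q\setminus Q^s)$. Then $\Gamma\setminus\Sigma\cong Q^s$.

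The finitely many varieties $Y\times_SY$ of Section 4 map into $\Sigma$, and we
claim that their images cover it. Let $(y,y')\in\Sigma$, and let $i$ be the
first step at which the image of $y$ in $Q_i$ lies in $\phi_i(C_i)$. There is
such a step, for otherwise by (c) the closed orbit over $\pi(y)$, which has
infinite stabilizers, would survive in $\tM^{ss}$. The map $Q_i\to Q$ is an
isomorphism over a neighbourhood of $\pi(y)$, so $y$ and $y'$ have the same
image in $Q_i$. Represent them by $z,z'\in\tM^{ss}$. By (c) the points $f(z)$
and $f(z')$ lie in $C_i$, and as the orbits there are closed they lie in the
same orbit. Moving $z$ and $z'$ by elements of $G$, we can arrange that
$f(z)=f(z')\in Z'$ for some component $Z'$. This proves the claim.

By Lemmas \ref{count}(ii) and \ref{deligne}, the class $\ta\times\tb$ vanishes
on $\Sigma$. Its restriction to $\Gamma$ therefore comes from $H^{2d}_c(Q^s)$,
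and is a multiple of $p^*\tau$. Restricting to the diagonal determines the
multiple:
\begin{equation}\label{point}
(\ta\times\tb)|_\Gamma=c\,p^*\tau .
\end{equation}

Let $\mathbb D$ be the dualizing complex of $Q$, shifted so that
$H^{2d}(Q,\mathbb D)=H_0(Q)=\CC$. The intersection pairing is induced by a
morphism $\IC\otimes\IC\to\mathbb D$ which over $Q^s$ is the multiplication of
constant sheaves (\cite{GM}, Section 5). Since $\pi$ is proper, the K\"unneth
formula gives $Rp_*\CC\cong R\pi_*\CC\otimes R\pi_*\CC$, and under this
isomorphism $(\ta\times\tb)|_\Gamma$ corresponds to $\ta\otimes\tb$. So the
composition
\[
Rp_*\CC\cong R\pi_*\CC\otimes R\pi_*\CC
\xrightarrow{\ \rho\otimes\rho\ }\IC\otimes\IC\longrightarrow\mathbb D
\]
induces a linear map $H^{2d}(\Gamma)\to\CC$ which sends
$(\ta\times\tb)|_\Gamma$ to $\langle\rho(\ta),\rho(\tb)\rangle$. It sends
$p^*\tau$ to $1$, because $p^*\tau$ comes from the class of a point in
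$H^{2d}_c(Q^s)$ and the composition is the identity over $Q^s$. Applying this
linear map to (\ref{point}) gives the result.
\end{proof}

\section{Pairings as residues}

We first identify the product $\alpha\beta$ on $M^{ss}$. The next lemma rests on
Kirwan's observation (\cite{Ki2}, Section 7) that the strata discarded after a
blow-up retract into the exceptional divisor; a related injectivity statement is
a step in \cite{Kiem}. We include the argument.

\begin{lemma}\label{inject}
A class in $H^*_K(M^{ss})$ is zero if its pullbacks to $\tM^{ss}$ and to all the
centres $C_i$ are zero.
\end{lemma}

\begin{proof}
By descending induction on $i$, it is enough to show that
$\eta\in H^*_K(M_i^{ss})$ is zero if it vanishes on $C_i$ and on $M_{i+1}^{ss}$.
Let $B=q^{-1}(M_i^{ss})$ be the blow-up of $M_i^{ss}$ along $C_i$. As
$q_*q^*\eta=\eta$, we need only show that $q^*\eta$ vanishes on $B$.

Using a Segre embedding, we may take the moment map of $M_{i+1}$ to be
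$\mu_{i+1}=k\,\mu_i\circ q+\nu$ with $\nu$ independent of $k$. The functions of
Proposition \ref{strat}(i) then satisfy
$|\delta_{i+1}-k\,\delta_i\circ q|\le\max|\nu|$. Since $\delta_i$ takes finitely
many values, for large $k$ we have $B=\{\delta_{i+1}\le\max|\nu|\}$. Hence $B$
is a union of strata of $M_{i+1}$.

Let $y\in B$ be an unstable critical point. Then $\xi=\mu_{i+1}(y)$ is nonzero
and fixes $y$ infinitesimally. It acts on the fibre of the linearization at $y$
with weight $\mu_{i+1}(y)\cdot\xi=|\xi|^2\neq0$. If $y$ were not in $E$, this
fibre would be that of $L_i^{\otimes k}$ at the semistable point $q(y)$. But
there $\xi$ acts trivially, because some invariant section of a power of $L_i$
is nonzero at $q(y)$. So $y\in E$, and $q(y)\in C_i$.

By Proposition \ref{strat}(ii) it follows that $q^*\eta$ vanishes on each
unstable stratum in $B$, and by hypothesis it vanishes on the open stratum. Now
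add the strata one at a time. A class which vanishes on the union of the earlier
strata is the Gysin image of a class on the new stratum. Its restriction to the
new stratum is that class times the Euler class of the normal bundle. If this
restriction is zero, then so is the class, by Proposition \ref{strat}(iii). Thus
$q^*\eta=0$ on $B$.
\end{proof}

\begin{proposition}\label{product}
We have $\alpha\beta|_{M^{ss}}=c\,\phi^*\tau$ in $H^*_K(M^{ss})$.
\end{proposition}

\begin{proof}
The two sides agree in $H^{2d}(\tQ)\cong\CC$ by the definition of $c$. On each
$C_i$ the left side vanishes by Lemma \ref{count}(i), and the right side
vanishes because $C_i$ maps into $Q\setminus Q^s$. Now apply Lemma \ref{inject}.
\end{proof}

It remains to integrate over $P_\e$, for which we adapt Martin's argument
\cite{Ma}. Let $\e_0>0$ be the infimum of $|\mu|$ on the compact set
$M\setminus M^{ss}$.

\begin{proposition}\label{second}
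If $\e$ is a regular value of $\mu_T$ and $|\e|<\e_0$, then
\[
\int_{P_\e}\alpha\beta\,\cald^2=\frac{(-1)^{n_+}|W|}{n_0}\,c .
\]
\end{proposition}

\begin{proof}
Write $\liek=\liet\oplus\liev$ as an orthogonal sum, and $\mu=\mu_T+\sigma$
accordingly. Orient $\liev$ so that its $T$-equivariant Euler class is $\cald$.
Then $\sigma$ defines a section of the bundle on $P_\e$ associated to $\liev$.
Its zero set $\mu^{-1}(\e)/T$ is a compact subset of the open set
$P^\circ=(\mu_T^{-1}(\e)\cap M^{ss})/T$. Pulling back a Thom form by $\sigma$,
we can therefore represent $\cald$ by a form $\theta$ with compact support in
$P^\circ$. Proposition \ref{product} now gives
\begin{equation}\label{thom}
\int_{P_\e}\alpha\beta\,\cald^2=c\int_{P^\circ}(\phi^*\tau)\,\theta\,\cald .
\end{equation}

Choose a generic $x\in\mu^{-1}(0)$. Then $x$ is stable, its stabilizer has order
$n_0$, and $\phi(x)$ is a nonsingular point of $Q$ and a regular value of
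$\phi$. The orbit $O=Gx$ is a closed complex submanifold of $M^{ss}$, Poincar\'e
dual to $\phi^*\tau$. Since $K$ acts on the symplectic manifold $O$ with finite
stabilizers, $\mu|_O$ is a submersion. So for $0\le t\le1$ the quotient
\[
O_t=(O\cap\mu_T^{-1}(t\e))/T
\]
is a K\"ahler orbifold, in which $\sigma$ cuts out
$\Phi_t=(O\cap\mu^{-1}(t\e))/T$ transversely. Orient $\Phi_t$ using the complex
orientation of $O_t$ and the orientation of $\liev$. The suborbifold $O_1$ of
$P^\circ$ is dual to $\phi^*\tau$, and $\Phi_1$ is dual to $\theta$ in $O_1$.
Hence the integral on the right of (\ref{thom}) is $\int_{\Phi_1}\cald$. The
union of the $\Phi_t$ is compact, because $|\e|<\e_0$ and $O$ is closed in
$M^{ss}$. By Stokes' theorem the integral is also equal to
$\int_{\Phi_0}\cald$.

Now $O\cap\mu^{-1}(0)=Kx$, so $\Phi_0$ is the quotient of the flag manifold
$T\backslash K$ by a group of order $n_0$, and its tangent bundle is associated
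to $\liek/\liet\cong\liev$. If $\Phi_0$ is oriented by this isomorphism, then
the integral of $\cald$ is its orbifold Euler characteristic $|W|/n_0$.

Finally we compare the two orientations of $\Phi_0$. The tangent space to $O_0$
at $x$ is the complexification of $\liek/\liet$. The derivative of $\sigma$
kills the real part. It identifies the imaginary part with
$(\liek/\liet)^*\cong\liev$ by means of the K\"ahler metric, up to sign, and so
preserves orientation, as $\dim\liev=2n_+$ is even. The two orientations thus
differ by the sign of the permutation taking
$(e_1,ie_1,\dots,e_{2n_+},ie_{2n_+})$ to
$(e_1,\dots,e_{2n_+},ie_1,\dots,ie_{2n_+})$, which is $(-1)^{n_+}$.
\end{proof}

\begin{theorem}\label{thm}
Let a connected complex reductive group $G$ act linearly on a nonsingular
connected complex projective variety $M$, with $M^s\neq\emptyset$. Let
$\alpha,\beta\in H^*_K(M)$ be classes whose degrees add up to the real dimension
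of $M\git G$ and whose restrictions to $M^{ss}$ lie in $V_M$. Then
\begin{align*}
\langle\kappa_M(\alpha),\kappa_M(\beta)\rangle_{IH^*(M\git G)}
&=\kappa_{\tM}(\alpha\beta)[\tM\git G]\\
&=\frac{n_0(-1)^{s+n_+}}{|W|\vol(T)}\,
\res\Bigl(\cald(X)^2\sum_{F\in\calf}\int_F
\frac{i_F^*(\alpha\beta e^{\bar\omega-\e})(X)}{e_F(X)}\,[dX]\Bigr)
\end{align*}
for every regular value $\e$ of $\mu_T$ with $|\e|<\e_0$.
\end{theorem}

\begin{proof}
The first equality is Proposition \ref{first}. The second follows from
Proposition \ref{second} and Theorem \ref{torus} with
$\zeta=\alpha\beta\cald^2$, since $(-1)^l=(-1)^s$.
\end{proof}

\begin{example}
Let $\CC^*$ act on $\PP_3$ with weights $1,0,-1,-1$, so that $d=2$. There are
more negative weights than positive ones, so the action is not weakly balanced.
The only semistable fixed point is the one of weight $0$, and there $n=2$. The
group $H^2_K(\PP_3)$ is spanned by the equivariant hyperplane class $\xi$, which
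restricts to $wX$ at a fixed point of weight $w$, and the class $\zeta$ which
restricts to $X$ at every fixed point. Thus $\xi$ gives an element of $V_M$,
while $\zeta$ just fails to do so.

The fixed points of weights $1$ and $0$ have Euler classes $-4X^3$ and $X^3$.
For a circle the last expression in (\ref{main}) is minus the coefficient of
$1/X$ in the sum over those $F$ with $\mu_T(F)>\e$ (here $n_0=1$). For
$\alpha=\beta=\xi$ this is $1/4$ for both signs of $\e$, so
$\langle\kappa_M(\xi),\kappa_M(\xi)\rangle=1/4$. Indeed the quotient is $\PP_2$,
and $L^{\otimes2}$ descends to its hyperplane bundle. For $\alpha=\beta=\zeta$
the expression is $1/4$ when $\e>0$ and $-3/4$ when $\e<0$. So the theorem would
be false if the bound $j<n$ in Definition \ref{V} were relaxed to $j\le n$.
\end{example}

\end{document}
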